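\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lemma}[theo]{{\sc Lemma}}
\newtheorem{defn}[theo]{{\sc Definition}}

\title[Wigner integrals over convex toric domains]
{Wigner integrals over convex toric domains: the critical dimension is four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak Flandrin problem asks whether the integral of a Wigner distribution over a convex subset of $\R^{2n}$ is bounded by a constant times the energy of the state, uniformly in the set. We solve it, for every $n$, for convex sets invariant under the flows of the $n$ coordinate harmonic oscillators. The uniform bound holds if and only if $n\le 4$. For $n\geq 5$, the best constant for subsets of a ball of radius $\rho$ has exact order $\rho^{n-4}$. The positive result extends, with an absolute constant, to convex sets in any dimension that are defined by the radii of at most four blocks of variables. No regularity or curvature of the boundary is assumed.
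\end{abstract}

\maketitle

\section{Introduction}

This article concerns integrals of the Wigner distributions
\begin{equation}\label{WDEF}
W(f,g)(x,\xi)=\int_{\R^n} f\Big(x+\frac v2\Big)\overline{g\Big(x-\frac v2\Big)}\,e^{-iv\cdot\xi}\,\frac{dv}{(2\pi)^n},
\qquad f,g\in\mathcal S(\R^n),
\end{equation}
over convex subsets $C$ of the phase space $\R^{2n}\simeq\C^n$. They are the matrix elements of the Weyl quantization $A_C$ of the indicator function of $C$:
\[
\langle A_Cf,g\rangle=\int_C W(f,g)(z)\,dz .
\]
We write $W(f)=W(f,f)$. The total integral of $W(f)$ is $\|f\|^2$, but $W(f)$ changes sign, and its $L^1$ norm can be arbitrarily large when $\|f\|=1$. Flandrin \cite{Fl} conjectured that $A_C\le 1$ for planar convex sets. This is false \cite{DDL}. The question that remains is the \emph{weak Flandrin problem}: is
\begin{equation}\label{WF}
\sup_C\|A_C\|_{L^2\to L^2}<\infty\ ?
\end{equation}
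It was posed in the plane in \cite{DDL} and \cite[Conjecture 8.4.2]{L}, and in $\R^{2n}$ in \cite[(10.1)]{BGNO}; we use the two-sided form. Trapasso \cite{Tr} recently proved \eqref{WF} for $n=1$.

We treat all dimensions, for the following class of sets.

\begin{defn}\label{RADDEF}
A set $C\subset\C^n=\C^{d_1}\times\dots\times\C^{d_m}$ is \emph{$m$-radial} if the condition $z\in C$ depends only on the radii $|z_1|,\dots,|z_m|$ of the blocks $z_j\in\C^{d_j}$. It is \emph{toric} if this holds with $m=n$ and all $d_j=1$.
\end{defn}

Convex toric sets are also called convex Reinhardt sets. They include the polydiscs, the unit balls of all unconditional norms on $\C^n$ and, after an affine symplectic map, all ellipsoids. There are two main results:
\begin{enumerate}
\item Theorem \ref{MAIN}, which proves \eqref{WF} for convex $m$-radial sets with $m\le4$; \smallskip
\item Theorem \ref{GROWTH}, which shows that four cannot be increased and gives the exact rate of growth beyond it.
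\end{enumerate}
Together they settle the problem for toric sets. We do not decide \eqref{WF} for convex sets without symmetry in $\R^4$, $\R^6$ or $\R^8$.

\subsection{Statement of results}

The first result is the uniform bound.

\begin{theo}\label{MAIN}
There is an absolute constant $K$ such that, for $m\le4$, for all $d_1,\dots,d_m\geq1$ and for every convex $m$-radial set $C$,
\[
\Big|\int_C W(f,g)(z)\,dz\Big|\le K\,\|f\|\,\|g\|,\qquad f,g\in\mathcal S(\R^n).
\]
In particular, $\|A_C\|\le K$ for every convex toric set in $\C^n$ with $n\le4$.
\end{theo}

The set may be unbounded, and it may be defined by any number of inequalities. The constant does not depend on $n$. By integration over levels, as in \cite[Corollary 1.2]{Tr}, the theorem also gives $\|\mathrm{Op}^w(a)\|\le K\|a\|_\infty$ for every bounded symbol $a\geq0$ that depends on at most four block radii and has convex superlevel sets.

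\subsection{Growth above the critical dimension}

Let $B_\rho$ be the closed ball of radius $\rho$ centered at $0$.

\begin{theo}\label{GROWTH}
If $m\geq5$ and $C\subset B_\rho$ is convex and $m$-radial, then $\|A_C\|\le K\rho^{m-4}$. Conversely, for each $n\geq5$ there is $c_n>0$ with the following property. For every sufficiently large $\rho$ there are smooth, strictly convex toric bodies $C_\pm\subset B_\rho\subset\C^n$ and a normalized Hermite function $f$ such that
\[
\int_{C_+}W(f)\,dz\geq c_n\rho^{n-4},\qquad \int_{C_-}W(f)\,dz\le -c_n\rho^{n-4}.
\]
\end{theo}

Thus $n=4$ is the critical dimension, and Theorem \ref{MAIN} says that there is no logarithmic loss in it.

\subsection{Outline of proofs}

Let $h_k$ be the $k$th normalized Hermite function on $\R$. The radial density of its Wigner distribution is the Laguerre function
\begin{equation}\label{wk}
w_k(r)=2(-1)^k\,r\,e^{-r^2}L_k(2r^2),\qquad r\geq0 .
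\end{equation}
Call $\Omega\subset[0,\infty)^m$ a \emph{lower set} if $r\in\Omega$ and $0\le r_j'\le r_j$ for all $j$ imply $r'\in\Omega$. In Section \ref{BACK} we reduce Theorem \ref{MAIN} to the following estimate.

\begin{prop}\label{EIG}
There is an absolute constant $K$ such that, for $m\le4$, for every convex lower set $\Omega\subset[0,\infty)^m$ and for all $k_1,\dots,k_m\geq0$,
\[
\Big|\int_\Omega w_{k_1}(r_1)\cdots w_{k_m}(r_m)\,dr\Big|\le K .
\]
\end{prop}

Inside the turning point $R=\sqrt{2k+1}$, the function $w_k$ oscillates with the phase
\begin{equation}\label{PHI}
\Phi(r)=\int_0^r2\sqrt{R^2-s^2}\,ds ,
\end{equation}
and its amplitude is comparable to $|\Phi''|^{1/2}$. In Section \ref{DECSECT} we cut it into dyadic pieces, up to an error that is bounded in $L^1$.

The proof rests on the fact that $\Phi$ is increasing and concave. If the boundary of $\Omega$ is the graph of a concave function $b$, then $\Phi\circ b$ is again concave. So the curvature of the boundary adds to that of the other phases and cannot cancel it. Integration by parts produces second derivatives of $b$, for which we have no pointwise bound. They are, however, dominated by the Jacobian of a gradient map, and a change of variables removes them. This is done in Section \ref{BOXSECT}.

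When $m=4$, the resulting bound is of order one for each dyadic box whose four scales agree, and the number of such boxes is unbounded. In Section \ref{SUMSECT} we show that the boundary of a lower set meets only boundedly many of them. Theorem \ref{GROWTH} is proved in Section \ref{GROWTHSECT}, by giving a sphere small ripples in phase with the Wigner distribution.

\subsection{Prior and related results}

Flandrin's inequality $A_C\le1$ holds for discs \cite{Fl,BDW,L}, and Lieb and Ostrover \cite{LO} proved it for balls in every dimension. Those arguments diagonalize $A_C$ in the Hermite basis, and so do we. Lerner's memoir \cite{L} surveys the subject. It conjectures the inequality for anisotropic ellipsoids, and it proves the bound $\sqrt{N/2}$ for convex $N$-gons. Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} obtained the planar bound with the loss of an arbitrarily small power of the area, and related the problem to weighted estimates for the Schr\"odinger equation.

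The closest earlier work is \cite{Tr}. Its proof of \eqref{WF} for $n=1$ uses a modulated Hilbert transform on the line. That paper also gives a heuristic argument, based on interference of coherent states, that \eqref{WF} fails for general convex sets when $n\geq4$, and it announces a detailed study. The idea that convexity is not enough in high dimension is therefore not ours. Theorem \ref{MAIN} shows that no counterexample for $n=4$ can be toric.

The Laguerre formula for the Wigner distributions of oscillator eigenspaces, their radial differential equation, and their Bessel, trigonometric and Airy regimes are described by Hanin and Zelditch \cite{HZ}; see also \cite{FW}. We need the asymptotics with a remainder in $L^1(0,\infty)$, and we derive that version in the Appendix by the Liouville--Green method \cite{O}. The use of monotonicity of a derivative in place of smoothness goes back to van der Corput's lemma.

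\section{Background}\label{BACK}

We write $X\lesssim Y$ if $X$ is at most an absolute constant times $Y$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. In Section \ref{GROWTHSECT} only, the constants may depend on $n$.

\subsection{Wigner distributions of Hermite functions}

For $z\in\R^2$ one has
\begin{equation}\label{LAG}
W(h_k)(z)=\frac{(-1)^k}{\pi}\,v(|z|),\qquad v(r)=e^{-r^2}L_k(2r^2)
\end{equation}
(see \cite{Fo} or \cite{HZ}). Hence $W(h_k)\,dz$ is pushed forward to $w_k(r)\,dr$ by $z\mapsto|z|$. The Cauchy--Schwarz inequality in \eqref{WDEF} gives $|v|\le1$.

Put $u=r^{1/2}v$, so that $w_k=2(-1)^kr^{1/2}u$. The Laguerre equation and the identity $\int_0^\infty L_k(t)^2e^{-t}dt=1$ become
\begin{equation}\label{ODE}
u''+\Big(4(R^2-r^2)+\frac1{4r^2}\Big)u=0,\qquad\int_0^\infty u^2\,dr=\frac14,
\end{equation}
where $R^2=2k+1$. By the Cauchy--Schwarz inequality again,
\begin{equation}\label{L1}
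\int_0^\rho|w_k(r)|\,dr\le\rho\qquad\text{for all }\rho>0\text{ and }k\geq0.
\end{equation}

\subsection{Diagonalization: reduction of Theorem \ref{MAIN} to Proposition \ref{EIG}}\label{DIAG}

Let $C$ be convex and $m$-radial. By metaplectic covariance \cite{Fo}, the form $\int_CW(f,g)$ is invariant under $U(d_1)\times\dots\times U(d_m)$. Let $V_k^{d}\subset L^2(\R^d)$ be the $k$th eigenspace of the isotropic oscillator. The spaces
\[
V_{k_1}^{d_1}\otimes\dots\otimes V_{k_m}^{d_m}
\]
are irreducible and pairwise inequivalent under this group, and their span is dense in $\mathcal S(\R^n)$. By Schur's lemma the form is diagonal in this decomposition, and on each summand it is a scalar $\lambda_k$ times the inner product. Therefore $\|A_C\|=\sup_k|\lambda_k|$.

We may compute $\lambda_k$ with any unit vector of the summand. Take
\[
\bigotimes_{j=1}^m\big(h_{k_j}\otimes h_0^{\otimes(d_j-1)}\big).
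\]
Write $z_j=(\zeta_j,y_j)\in\C\times\C^{d_j-1}$ and $y=(y_1,\dots,y_m)$. The Wigner distribution of this vector is $\pi^{m-n}e^{-|y|^2}\prod_jW(h_{k_j})(\zeta_j)$, and its first factor is a probability density in $y$.

For fixed $y$, the slice $C_y\subset\C^m$ is convex and toric. In particular it is invariant under changes of sign of the coordinates, so $\Omega_y=C_y\cap[0,\infty)^m$ is a convex lower set. We obtain
\begin{equation}\label{LAMBDA}
\lambda_k=\int_{\C^{n-m}}\pi^{m-n}e^{-|y|^2}\Big(\int_{\Omega_y}\prod_{j=1}^mw_{k_j}(r_j)\,dr\Big)dy .
\end{equation}
Thus Proposition \ref{EIG} implies Theorem \ref{MAIN}, with the same constant.

\section{Dyadic decomposition of the Laguerre functions}\label{DECSECT}

We rescale each dyadic piece of $w_k$ so that its phase has curvature of order one.

\begin{defn}\label{CHIRP}
Let $L\geq1$ and $\kappa\gtrsim L$. A function $g$ on $[0,\infty)$ is a \emph{chirp of type $(L,\kappa)$} if, after an increasing affine change of variable $x=x(r)$,
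\[
g(r)\,dr=a(x)e^{i\sigma\phi(x)}\,dx,\qquad\sigma=\pm1 .
\]
Here $a\in C^2(\R)$ is supported in $[0,L]$, the phase $\phi\in C^\infty([0,L])$ is real, and
\[
|a^{(i)}|\lesssim L^{-i}\ \ (i=0,1,2),\qquad\phi'\approx\kappa,\qquad-\phi''\approx1,\qquad|\phi'''|\lesssim L^{-1}.
\]
The \emph{interval} of the chirp is the preimage of $[0,L]$, which is required to lie in $[0,\infty)$. We put $M=L\kappa$, so that $M\gtrsim L^2$.
\end{defn}

The function $\gamma=(a/\phi')'/\phi'$ satisfies $|\gamma|\lesssim L^{-1}\kappa^{-2}$ and $|\gamma'|\lesssim L^{-2}\kappa^{-2}$. Two integrations by parts therefore give, uniformly in $t\in\R$,
\begin{equation}\label{PRIM}
\int_{-\infty}^ta\,e^{i\sigma\phi}\,dx=\frac{a(t)\,e^{i\sigma\phi(t)}}{i\sigma\phi'(t)}+O\Big(\frac1{\kappa M}\Big),
\end{equation}
where the first term is zero for $t\notin[0,L]$. In particular,
\begin{equation}\label{FULL}
\Big|\int g\,dr\Big|\lesssim L^{-3}.
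\end{equation}

\begin{prop}\label{DEC}
Let $k\geq0$ and $R=\sqrt{2k+1}$. Then $w_k$ is the sum of a function $e_k$ with $\|e_k\|_{L^1}\lesssim1$ and of finitely many chirps. For each integer $s\geq0$ and each sign $\sigma$ there is at most one chirp of each of the following two kinds, and there are no others.
\begin{enumerate}
\item[(i)] An \emph{inner} chirp of index $s$, with $L\approx2^{-3s/2}R$ and $L^2/M\approx2^{-2s}$.
\item[(ii)] An \emph{outer} chirp of index $s$, with $L\approx\kappa\approx2^{-3s/4}R$. Its interval lies in $\{2^{-s-1}\le1-r/R\le2^{1-s}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For bounded $k$ take $e_k=w_k$. For large $k$, Lemma \ref{WKB} in the Appendix says that $w_k$ differs by $O(1)$ in $L^1$ from
\[
\mathbf 1_{(0,R)}\,|\Phi''|^{1/2}\,\Re(\alpha_ke^{i\Phi}),\qquad|\alpha_k|\approx1 .
\]
It is thus enough to decompose $|\Phi''|^{1/2}e^{i\sigma\Phi}$ on $(0,R)$.

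Choose a smooth $\theta$ that equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. Choose a smooth $\beta$, supported in $[\frac12,2]$, with $\sum_{s\in\mathbb Z}\beta(2^st)=1$ for $t>0$. The functions
\[
\theta(r/R)\,\beta(2^sr/R),\qquad\big(1-\theta(r/R)\big)\,\beta\big(2^s(1-r/R)\big),\qquad s\geq0,
\]
form a partition of unity on $(0,R)$. We call them inner and outer respectively. Each is supported in an interval of length $\approx2^{-s}R$. Since
\[
\Phi'=2\sqrt{R^2-r^2},\qquad\Phi''=-\frac{2r}{\sqrt{R^2-r^2}},
\]
on this interval we have $-\Phi''\approx\mu$, where
\[
\text{inner: }\ \mu=2^{-s},\ \ \Phi'\approx R;\qquad\quad\text{outer: }\ \mu=2^{s/2},\ \ \Phi'\approx2^{-s/2}R .
\]
Moreover $|\Phi^{(2+i)}|\lesssim\mu(2^{-s}R)^{-i}$ there for $i=1,2$.

Set $x=\mu^{1/2}(r-r_-)$, where $r_-$ is the left endpoint of the interval. Then $|\Phi''|^{1/2}dr\approx dx$, and the bounds of Definition \ref{CHIRP} hold with $L\approx\mu^{1/2}2^{-s}R$ and $\kappa\approx\mu^{-1/2}\Phi'$. These are the values in (i) and (ii). Each piece has $L^1$ norm $\lesssim L$. The pieces with $L<1$ therefore have total norm $O(1)$, and we add them to $e_k$.
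\end{proof}

\section{Four chirps on a convex set}\label{BOXSECT}

This section contains the main estimate.

\begin{prop}\label{BOX}
Let $g_1,\dots,g_4$ be chirps of types $(L_j,\kappa_j)$, and let $\Omega\subset[0,\infty)^4$ be a convex lower set. Then
\[
\Big|\int_\Omega\prod_{j=1}^4g_j(r_j)\,dr\Big|\lesssim\tau^{1/4},\qquad\tau:=\frac{\min_jL_j^2}{\max_jM_j}.
\]
\end{prop}

The second derivatives of the boundary will be handled by the following observation.

\begin{lemma}\label{JAC}
Let $F$ be smooth on a closed box $Q\subset\R^N$, and suppose that $H=-D^2F\geq cI$ with $c>0$. For every measurable $h\geq0$,
\[
\int_Qh(\nabla F)\,\tr H\,dx\le Nc^{1-N}\int_{\R^N}h(y)\,dy .
\]
Moreover, $|\nabla F(x)|\geq c|x-x^*|$ on $Q$, where $x^*$ is the maximum point of $F$ in $Q$.
\end{lemma}

\begin{proof}
For $x,y\in Q$ we have $(\nabla F(x)-\nabla F(y))\cdot(y-x)\geq c|x-y|^2$, so $\nabla F$ is injective. Every eigenvalue of $H$ is at least $c$, so $\tr H\le Nc^{1-N}\det H$. The first claim follows by changing variables. For the second, take $y=x^*$ and use $\nabla F(x^*)\cdot(x^*-x)\geq0$.
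\end{proof}

\subsection{Reduction to the boundary}

Denote the integral in Proposition \ref{BOX} by $I$, and use the variables $x_j$ of Definition \ref{CHIRP}. After relabelling, and taking complex conjugates if necessary, we may assume that
\[
M:=M_4=\max_jM_j,\qquad L_1\geq L_2\geq L_3=:\ell,\qquad\sigma_4=1 .
\]
Then
\begin{equation}\label{SIZES}
L_1L_2\le L_1^2\lesssim M,\qquad\frac{\kappa_j}M\le\frac1{L_j}.
\end{equation}

We may also assume that, inside $\prod_j[0,L_j]$, the set $\Omega$ is given by
\[
x_4\le b(x),\qquad x=(x_1,x_2,x_3),
\]
with $b:\R^3\to\R$ smooth, concave and nonincreasing in each variable. Indeed, let $\Omega'$ be the part of $\Omega$ in the box, which we may suppose nonempty. The closed convex set $\overline{\Omega'}-[0,\infty)^4$ agrees with $\Omega'$ in the box up to a null set. It is a countable intersection of half-spaces whose outer normals have nonnegative entries. Keep finitely many of them, and tilt each normal slightly so that its last entry is positive. This gives a set $\{x_4\le b\}$ with $b$ a finite minimum of nonincreasing affine functions. Finally, mollify $b$. Each step changes $I$ by as little as we please, and the estimates below are uniform in $b$.

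Extend $\phi_4$ to a smooth, increasing, concave function on $\R$. Then
\[
G=\phi_4\circ b
\]
is concave, and nonincreasing in each variable. Let $Q=[0,L_1]\times[0,L_2]\times[0,\ell]$. Integrating in $x_4$ by \eqref{PRIM} and using \eqref{SIZES}, we find
\begin{equation}\label{IJ}
|I|\lesssim\frac{|J|+\ell}{\kappa_4},\qquad J=\int_QA\,e^{if}\,dx,
\end{equation}
where
\[
f=G+\sum_{j=1}^3\sigma_j\phi_j(x_j),\qquad A=\frac{\kappa_4\,a_4(b)}{\phi_4'(b)}\prod_{j=1}^3a_j(x_j).
\]
The amplitude $A$ is $O(1)$ and vanishes on $\partial Q$. On its support $b\in[0,L_4]$, so that $\kappa_4|\partial_jb|\approx|\partial_jG|\lesssim|\partial_jf|+\kappa_j$. Hence, by \eqref{SIZES}, on this support
\begin{equation}\label{DA}
|\partial_jA|\lesssim\frac1{L_j}+\frac{|\partial_jb|}{L_4}\lesssim\frac1{L_j}+\frac{|\partial_jf|}M .
\end{equation}

\subsection{A concave comparison phase}

The phase $f$ need not be concave if some $\sigma_j=-1$. We compare it with
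\[
F=G+\sum_{j\le3,\ \sigma_j=1}\phi_j(x_j)-\sum_{j\le3,\ \sigma_j=-1}\frac{x_j^2}2,\qquad H=-D^2F .
\]
On $Q$ we have $H\geq cI$ with an absolute $c>0$, and
\begin{equation}\label{COMP}
|\partial_jF|\lesssim|\partial_jf|,\qquad|\partial_i\partial_jF|+|\partial_i\partial_jf|\lesssim(H_{ii}H_{jj})^{1/2}.
\end{equation}
The first inequality is trivial if $\sigma_j=1$. If $\sigma_j=-1$, both terms of $\partial_jf=\partial_jG-\phi_j'$ are nonpositive, and $x_j\le L_j\lesssim\phi_j'$. Thus $|\partial_jF|=|\partial_jG|+x_j\lesssim|\partial_jf|$. The second inequality holds because $H\geq cI$ and $D^2f-D^2F$ is a bounded diagonal matrix.

Put
\[
p=(\partial_1F,\partial_2F),\qquad T=H_{11}+H_{22}\gtrsim1 .
\]
Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ for $|p|\le1$ and to $0$ for $|p|\geq2$. Write $J=J_0+J_1$, where $J_0$ carries the factor $\chi(p/\ell)$ and $J_1$ the factor $1-\chi(p/\ell)$.

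\subsection{The region of large gradient}

Here we fix $x_3$ and integrate by parts in $x'=(x_1,x_2)$ only. Let $\nabla'$ be the gradient in $x'$. On the support of the integrand of $J_1$ we have $|\nabla'f|\gtrsim|p|\geq\ell$. The vector field $X=\nabla'f/|\nabla'f|^2$ satisfies $X\cdot\nabla'e^{if}=ie^{if}$. By \eqref{DA} and \eqref{COMP},
\[
\big|\dv'\big(A\,(1-\chi(p/\ell))\,X\big)\big|\lesssim\mathbf 1_{|p|\geq\ell}\Big(\frac T{|p|^2}+\frac1{L_2|p|}+\frac1M\Big).
\]
The derivative of the cutoff is included in the first term, since it is supported where $|p|\approx\ell$.

We integrate the three terms over $[0,L_1]\times[0,L_2]$. By Lemma \ref{JAC} with $N=2$,
\[
\int_{\ell\le|p|\le L_1}\frac T{|p|^2}\,dx'\lesssim\log\frac{L_1}\ell .
\]
Since $H_{jj}=-\partial_j(\partial_jF)$, integration in $x_j$ first gives
\[
\int_{|p|\geq L_1}\frac T{|p|^2}\,dx'\le2\sum_{j=1}^2\int\frac{H_{jj}}{L_1^2+(\partial_jF)^2}\,dx'\le\frac{2\pi}{L_1}(L_2+L_1)\le4\pi .
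\]
By the last assertion of Lemma \ref{JAC}, $|p|\gtrsim|x'-x^*|$ for some point $x^*$ depending on $x_3$. So the second term contributes $O(\log(2L_1/L_2))$. The third contributes $O(1)$, by \eqref{SIZES}. Integrating in $x_3\in[0,\ell]$, we get
\begin{equation}\label{J1}
|J_1|\lesssim\ell\log\frac{2L_1}\ell .
\end{equation}

\subsection{The region of small gradient}

Now we use all three variables. Put $D=1+|\nabla f|^2$, so that $D\gtrsim1+|\nabla F|^2$. From $e^{if}=D^{-1}(1-i\nabla f\cdot\nabla)e^{if}$ we obtain
\[
|J_0|\le\int_Q\Big(\frac{|A\,\chi(p/\ell)|}D+\Big|\dv\frac{A\,\chi(p/\ell)\,\nabla f}D\Big|\Big)dx .
\]
The first term, and the terms in which $\nabla f/D$ is differentiated, are $O(\tr H/D)$. By \eqref{DA}, the term in which $A$ is differentiated is $O(\ell^{-1}D^{-1/2}+M^{-1})$. The term in which the cutoff is differentiated is at most a constant times
\[
\frac1{\ell D^{1/2}}\sum_{i\le2}\sum_{j\le3}|\partial_i\partial_jF|\lesssim\frac{(T\tr H)^{1/2}}{\ell D^{1/2}}\le\frac T{\ell^2}+\frac{\tr H}D .
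\]
Using $T\gtrsim1$ and $\ell\geq1$, we conclude that
\[
|J_0|\lesssim\int_{Q\cap\{|p|\le2\ell\}}\Big(\frac{\tr H}{1+|\nabla F|^2}+\frac T{\ell(1+|p|)}+\frac1M\Big)dx .
\]
By Lemma \ref{JAC} with $N=3$, the first term contributes at most a constant times
\[
\int_{|p|\le2\ell}\int_\R\frac{dt\,dp}{1+|p|^2+t^2}=\int_{|p|\le2\ell}\frac{\pi\,dp}{\sqrt{1+|p|^2}}\lesssim\ell .
\]
By Lemma \ref{JAC} with $N=2$, the second term contributes $O(1)$ for each fixed $x_3$. So does the third, by \eqref{SIZES}. Hence
\begin{equation}\label{J0}
|J_0|\lesssim\ell .
\end{equation}

\subsection{Completion of the proof of Proposition \ref{BOX}}

We have $\log(2t)\lesssim t^{1/2}$ for $t\geq1$, and $1/\kappa_4=L_4/M$. Therefore \eqref{IJ}, \eqref{J1}, \eqref{J0} and \eqref{SIZES} give
\[
|I|\lesssim\frac{L_4}M\,(L_1L_3)^{1/2}\lesssim\Big(\frac{L_3^2}M\Big)^{1/4}\Big(\frac{L_4^2}M\Big)^{1/2}.
\]
Both ratios are $O(1)$, and the smaller of them is $\tau$. Thus $|I|\lesssim\tau^{1/4}$. \hfill$\square$

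\section{Summation over scales: Proof of Proposition \ref{EIG}}\label{SUMSECT}

Decompose each $w_{k_j}$ by Proposition \ref{DEC} and expand the product. In a term that contains some of the errors $e_{k_j}$, fix the corresponding variables and integrate in them last. Slices of a convex lower set are convex lower sets, and $\|e_{k_j}\|_{L^1}\lesssim1$. It is therefore enough to prove that, for $1\le m\le4$,
\begin{equation}\label{SUM}
\sum_{g_1,\dots,g_m}\Big|\int_\Omega\prod_{j=1}^mg_j(r_j)\,dr\Big|\lesssim1,
\end{equation}
where $g_j$ runs over the chirps of $w_{k_j}$. By Proposition \ref{DEC}, for each $j$ only $O(1)$ of these chirps have $L_j$ in any given dyadic range.

\subsection{At most three factors}

Let $g_0=a(x)e^{i(2x-x^2/2)}$, where $a\geq0$ is a fixed nonzero smooth function supported in $[0,1]$. This is a chirp of type $(1,1)$. Its phase takes values in $[0,\frac32]\subset[0,\frac\pi2)$, so $\int g_0\neq0$.

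If $m\le3$, apply Proposition \ref{BOX} to $\Omega\times[0,\infty)^{4-m}$, with $g_0$ in each new variable. Then $\min_jL_j=1$, so the term in \eqref{SUM} is
\[
\lesssim\big(\max_jL_j\big)^{-1/2}\le\prod_{j=1}^mL_j^{-1/6}.
\]
The sum of these bounds is $O(1)$.

\subsection{Four factors}

To each quadruple of chirps attach the box formed by the product of their intervals. Boxes disjoint from $\Omega$ contribute nothing. By \eqref{FULL}, the boxes contained in $\Omega$ contribute $O(\sum\prod_jL_j^{-3})=O(1)$. Call the remaining quadruples \emph{boundary quadruples}. Since $\Omega$ is a lower set, the upper corner of the box of a boundary quadruple is not in $\Omega$.

\begin{lemma}\label{COUNT}
For every $t\geq1$ there are $O(t^4)$ boundary quadruples with $\tau\geq2^{-t}$.
\end{lemma}

\begin{proof}
Since $M_j\gtrsim L_j^2$, the condition $\tau\geq2^{-t}$ implies
\begin{equation}\label{RATIO}
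L_i^2\lesssim2^tL_j^2\qquad\text{for all }i,j .
\end{equation}

Suppose first that some $g_j$ is inner, of index $s_j$. Then $2^{-2s_j}\approx L_j^2/M_j\geq\tau$, so there are $O(t)$ choices for $g_j$. Once it is chosen, \eqref{RATIO} leaves $O(t)$ choices for each of the other three chirps.

Suppose next that all four chirps are outer, with indices $s=(s_1,\dots,s_4)$. By \eqref{RATIO}, each difference $s_j-s_1$ lies in a fixed interval of length $O(t)$. Hence $s$ lies on one of $O(t^3)$ lines parallel to $\mathbf e=(1,1,1,1)$. If $i\geq2$, then by Proposition \ref{DEC}(ii) every point of a box with indices $s+i\mathbf e$ dominates, coordinate by coordinate, the upper corner of a box with indices $s$. If the latter box comes from a boundary quadruple, the former is therefore disjoint from $\Omega$. So each line carries at most two index vectors of boundary quadruples, and each index vector corresponds to at most $2^4$ choices of signs.
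\end{proof}

Since $\tau\lesssim1$, Proposition \ref{BOX} and Lemma \ref{COUNT} bound the contribution of the boundary quadruples by a constant times
\[
\sum_{t=1}^\infty t^4\,2^{-t/4}<\infty .
\]
This proves \eqref{SUM}, hence Proposition \ref{EIG} and Theorem \ref{MAIN}. \hfill$\square$

\section{Five or more radii: Proof of Theorem \ref{GROWTH}}\label{GROWTHSECT}

\subsection{The upper bound}

If $C\subset B_\rho$, the sets $\Omega_y$ in \eqref{LAMBDA} lie in $[0,\rho]^m$. Fix $r_5,\dots,r_m$ and apply Proposition \ref{EIG} in the first four variables. Then integrate in the others by \eqref{L1}. This gives $|\lambda_k|\le K\rho^{m-4}$ for all $k$.

\subsection{The lower bound}

Let $n\geq5$ and let $k$ be large. Put
\[
R=\sqrt{2k+1},\qquad f=h_k^{\otimes n},\qquad\rho_0=\tfrac12\sqrt n\,R .
\]
By Lemma \ref{WKB}, with $\vartheta=\arg\alpha_k$,
\begin{equation}\label{BULK}
w_k(r)=|\alpha_k|\,|\Phi''(r)|^{1/2}\cos(\Phi(r)+\vartheta)+O(R^{-2}),\qquad\tfrac R4\le r\le\tfrac{3R}4 .
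\end{equation}
In this range $\Phi'\approx R$ and $|\Phi''|\approx1$.

Fix a smooth nonzero $\eta\geq0$ on $S^{n-1}$, supported where $|\sqrt n\,\omega_j-1|\le\frac14$ for all $j$. Define
\[
\psi(\omega)=\eta(\omega)\prod_{j=1}^n\cos\big(\Phi(\rho_0\omega_j)+\vartheta\big),\qquad\omega(z)=\frac{(|z_1|,\dots,|z_n|)}{|z|},
\]
and
\[
C_\pm=\{0\}\cup\big\{z\neq0:\ |z|\le\rho_0\big(1\pm\epsilon R^{-4}\psi(\omega(z))\big)\big\}.
\]
These sets are toric. No $z_j$ vanishes on the support of $\psi\circ\omega$, so this function is smooth on $S^{2n-1}$, and its $C^2$ norm is $O(R^4)$. Thus the radial function of $\rho_0^{-1}C_\pm$ is within $O(\epsilon)$ of $1$ in $C^2$. Fix $\epsilon=\epsilon(n)>0$ so small that $C_\pm$ have positive curvature and lie in $B_{2\rho_0}$, for all large $k$.

The ball is $1$-radial, so $|\int_{B_{\rho_0}}W(f)|\le K$ by Theorem \ref{MAIN}. In polar coordinates $r=t\omega$ on $[0,\infty)^n$,
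\[
\int_{C_\pm}W(f)-\int_{B_{\rho_0}}W(f)
=\int_{S^{n-1}}\int_{\rho_0}^{\rho_0(1\pm\epsilon R^{-4}\psi(\omega))}\prod_{j=1}^nw_k(t\omega_j)\,t^{n-1}dt\,d\omega ,
\]
where only the support of $\eta$ contributes. The inner interval has length $O(R^{-3})$, so each phase $\Phi(t\omega_j)$ varies on it by $O(R^{-2})$. By \eqref{BULK}, the difference equals
\[
\pm\,\epsilon R^{-4}\rho_0^n\Big(|\alpha_k|^n\int\eta\prod_{j=1}^n|\Phi''(\rho_0\omega_j)|^{1/2}\cos^2\big(\Phi(\rho_0\omega_j)+\vartheta\big)\,d\omega+O(R^{-2})\Big).
\]

The last integral is bounded below, uniformly in $k$. Indeed, the image of $\eta\,d\omega$ under $\omega\mapsto\omega_j$ has bounded density, and $\Phi(\rho_0\omega_j)$ has derivative $\approx R^2$ in $\omega_j$. So the set where $|\cos(\Phi(\rho_0\omega_j)+\vartheta)|<\delta$ has $\eta\,d\omega$-measure $O(\delta)$. For a small fixed $\delta$, all $n$ cosines therefore have modulus at least $\delta$ on a set carrying half the mass of $\eta\,d\omega$.

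It follows that $\pm\int_{C_\pm}W(f)\geq cR^{n-4}-K$ with $c=c(n)>0$. Given a large $\rho$, take the largest $k$ with $2\rho_0\le\rho$. Then $R\approx\rho$, and Theorem \ref{GROWTH} follows. \hfill$\square$

\section{Appendix}

\subsection{Laguerre asymptotics with an integrable remainder}

Recall that $R=\sqrt{2k+1}$ and that $\Phi$ is given by \eqref{PHI}.

\begin{lemma}\label{WKB}
For all sufficiently large $k$ there is $\alpha_k\in\C$, with $|\alpha_k|\approx1$, such that the function
\[
w_k-\mathbf 1_{(0,R)}\,|\Phi''|^{1/2}\,\Re(\alpha_ke^{i\Phi})
\]
has norm $O(1)$ in $L^1(0,\infty)$ and is $O(R^{-2})$ uniformly on $[R/4,3R/4]$.
\end{lemma}

\begin{proof}
Put $P=\Phi'$, $r_0=R-R^{-1/3}$ and $r_1=R+R^{-1/3}$.

\emph{The oscillatory region.} On $[\frac12,r_0]$ write $u=P^{-1/2}y$, and let a dot denote $d/d\Phi$. Then \eqref{ODE} becomes
\[
\ddot y+(1+q)y=0,\qquad q=P^{-3/2}(P^{-1/2})''+\frac1{4r^2P^2}.
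\]
We have $|q|P\lesssim R^{-1}r^{-2}$ for $r\le R/2$, and $|q|P\lesssim R^{-1/2}(R-r)^{-5/2}$ for $r\geq R/2$. Hence
\[
E(r):=\Big|\int_{R/2}^r|q|P\,dr\Big|\lesssim
\begin{cases}(Rr)^{-1},&\frac12\le r\le R/2,\\[2pt] R^{-1/2}(R-r)^{-3/2},&R/2\le r\le r_0 .\end{cases}
\]
In particular $E\lesssim1$. The function $Y=(y-i\dot y)e^{-i\Phi}$ satisfies $y=\Re(Ye^{i\Phi})$ and $\dot Y=iqye^{-i\Phi}$, so $|\dot Y|\le|q||Y|$. Let $\alpha$ be its value at $r=R/2$. By Gronwall's inequality,
\begin{equation}\label{GRON}
|Y(r)-\alpha|\lesssim|\alpha|E(r),\qquad\tfrac12\le r\le r_0 .
\end{equation}
Since $|\Phi''|=4r/P$, on this interval
\begin{equation}\label{EXACT}
w_k=(-1)^k|\Phi''|^{1/2}\,\Re(Ye^{i\Phi}).
\end{equation}

\emph{The turning point and the exterior.} At $r_0$ we have $P\approx R^{1/3}$, so
\[
|u(r_0)|+R^{-1/3}|u'(r_0)|\lesssim|\alpha|R^{-1/6}.
\]
The interval $[r_0,r_1]$ has length $2R^{-1/3}$, and on it the coefficient in \eqref{ODE} is $O(R^{2/3})$. Hence $|u|\lesssim|\alpha|R^{-1/6}$ there. For $r\geq r_1$ we have $u''=Vu$ with $V\geq R^{2/3}$, and $u\to0$ at infinity. The maximum principle then gives
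\begin{equation}\label{TAIL}
|u(r)|\lesssim|\alpha|R^{-1/6}e^{-R^{1/3}(r-r_0)},\qquad r\geq r_0 .
\end{equation}

\emph{The size of $\alpha$.} On $[R/4,3R/4]$ we have $E\lesssim R^{-2}$ and $P\approx R$, and $\Phi$ ranges over an interval of length $\approx R^2$. For large $k$, \eqref{GRON} therefore gives
\[
\frac14\geq\int_{R/4}^{3R/4}u^2\,dr=\int P^{-2}y^2\,d\Phi\gtrsim|\alpha|^2 .
\]
In the other direction, $|v|\le1$ gives $\int_0^{1/2}u^2\le\frac18$. By \eqref{GRON} and \eqref{TAIL},
\[
\frac18\le\int_{1/2}^\infty u^2\,dr\lesssim|\alpha|^2\Big(\int_0^R\frac{dr}P+R^{-2/3}\Big)\lesssim|\alpha|^2 .
\]
Thus $\alpha_k=(-1)^k\alpha$ has modulus $\approx1$. The pointwise assertion now follows from \eqref{GRON} and \eqref{EXACT}.

\emph{The remainder in $L^1$.} On $[\frac12,r_0]$ the remainder has norm at most a constant times
\[
\int_{1/2}^{r_0}|\Phi''|^{1/2}E\,dr\lesssim\int_{1/2}^{R/2}\Big(\frac rR\Big)^{1/2}\frac{dr}{Rr}
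+\int_{R^{-1/3}}^{R/2}\Big(\frac Rt\Big)^{1/4}\frac{dt}{R^{1/2}t^{3/2}}\lesssim1 .
\]
On $[0,\frac12]$ both $w_k$ and $|\Phi''|^{1/2}$ are bounded. Finally, $\int_{r_0}^\infty|w_k|\lesssim1$ by \eqref{TAIL}, and
\[
\int_{r_0}^R|\Phi''|^{1/2}\,dr\lesssim\int_0^{R^{-1/3}}\Big(\frac Rt\Big)^{1/4}dt\lesssim1 .\qedhere
\]
\end{proof}

\end{document}
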